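\documentclass[reqno,11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title[Peculiar pairs generated by first order systems]
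{Reflection symmetry and peculiar pairs of operators \\
generated by first order systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47E05; Secondary 34L10, 47B15}
\keywords{First order systems, normal operator, completeness of root vectors,
rank one perturbation, symmetrizer, Cauchy transform}

\begin{abstract}
We consider boundary value problems on $[0,1]$ for the $2\times2$ system
\[
 -iB^{-1}y'+Q(x)y=\la y,\qquad B=\diag(b_1,b_2),\quad b_1b_2^{-1}\notin\bR,
\]
with a summable off-diagonal potential. Agibalova, Lunyov, Malamud and
Oridoroga found all pairs of such problems in which one operator is normal and
the other is complete while its adjoint has infinite defect. We give a short
self-contained proof of their theorem. It uses no asymptotics of solutions, no
regularity classes of boundary conditions and no Phragm\'en--Lindel\"of
argument. The main tool is the reflection $x\mapsto1-x$, combined with a
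symmetric matrix that depends on the spectral parameter. It reduces the passage
from an operator to its adjoint to linear algebra and Liouville's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\textbf{1.1.} The spectral theory of boundary value problems (BVP) for first
order systems goes back to Birkhoff and Langer~\cite{BL}. Malamud and
Oridoroga~\cite{MO} proved that, under \emph{weakly regular} boundary
conditions (BC), both the operator of the problem and its adjoint have complete
systems of root vectors. For other BC the answer depends on the potential,
see~\cite{AMO,LM}, and completeness need not pass to the adjoint.

\textbf{1.2.} We work in $\fH:=L^2([0,1];\bC^2)$ with the expression
\begin{equation}\label{eq:system}
 \cL y:=-iB^{-1}y'+Q(x)y,\qquad y=\col(y_1,y_2),
\end{equation}
where $b_1,b_2\in\bC\setminus\{0\}$ and
\begin{equation}\label{eq:BQ}
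 B=\diag(b_1,b_2),\quad b_1b_2^{-1}\notin\bR,\qquad
 Q=\begin{pmatrix}0&Q_{12}\\Q_{21}&0\end{pmatrix}\in L^1([0,1];\bC^{2\times2}).
\end{equation}
Put $\Gamma y:=(y_1(0),y_2(0),y_1(1),y_2(1))$. Two linearly independent BC
amount to the inclusion $\Gamma y\in W$, where $W$ is a two-dimensional
subspace of $\bC^4$. We denote by $L_W(B,Q)$ the operator given by $\cL$ on the
domain
\[
 \{y\in AC([0,1];\bC^2):\ \cL y\in\fH,\ \Gamma y\in W\}.
\]

\textbf{1.3.} The following terms are taken from~\cite{ALMO}.

\begin{definition}\label{def:peculiar}
(i) An operator $S$ is \textbf{complete} if its spectrum is discrete and its
root vectors span a dense subspace. It is \textbf{peculiarly complete} if, in
addition, the orthogonal complement $\fN(S)$ of the root vectors of $S^*$ is
infinite-dimensional.

(ii) A pair $\{T,\wt S\}$ is \textbf{peculiar} if $T$ is normal, $\wt S$ is
peculiarly complete, and their resolvents differ by an operator of finite rank.
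\end{definition}

The unitary maps $i_1:\col(y_1,y_2)\mapsto\col(y_2,y_1)$ and
$i_2:y(x)\mapsto y(1-x)$ carry $L_W(B,Q)$ to operators of the same kind, with
$B$ replaced by $\diag(b_2,b_1)$ and by $-B$, respectively. Two sets of BC are
\textbf{equivalent} if a composition of these maps (possibly the identity) turns
one into the other. Our aim is to give a new proof of the main result
of~\cite{ALMO}.

\begin{theorem}[{\cite[Theorem 1.4]{ALMO}}]\label{th:main}
Assume~\eqref{eq:BQ}, and let $T=L_W(B,Q)$, $\wt S=L_{\wt W}(B,Q)$. The pair
$\{T,\wt S\}$ is peculiar if and only if $Q\equiv0$ and the BC of $T$ and of
$\wt S$ are equivalent, respectively, to
\begin{alignat}{3}
 y_1(0)&=d_1y_1(1),\qquad & y_2(0)&=d_2y_2(1),\qquad & &|d_1|=|d_2|=1,
 \label{eq:d}\\
 y_1(0)&=h_1y_2(0), & y_1(1)&=h_2y_2(0), & &h_1h_2\ne0.\label{eq:h}
\end{alignat}
For such a pair, $(\wt S-\la)^{-1}-(T-\la)^{-1}$ has rank one if and only if
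$h_1=d_1h_2$.
\end{theorem}

The family~\eqref{eq:d} is invariant under $i_1$ and $i_2$. So the same
transformation can always be used for both operators, and the last assertion
refers to this choice.

The theorem is a concrete counterpart of results of Baranov and
Yakubovich~\cite{BY} and Baranov~\cite{Bar} on abstract rank one perturbations.
An example of the type~\eqref{eq:h}, attributed to Malamud, already appears
in~\cite[Appendix~1]{BY}.

The only earlier proof known to us is that of~\cite{ALMO}. It quotes four
results:
\begin{itemize}
\item[(a)] the description of normal BVP by Lunyov and Malamud, stated
 in~\cite[Lemma~4.4, Proposition~4.5]{ALMO};
\item[(b)] a completeness criterion for analytic potentials
 \cite[Corollary~1.7]{AMO};
\item[(c)] the completeness theorem for weakly regular BC
 \cite[Theorem~1.2]{MO}, used with a classification of the remaining BC
 \cite[Lemma~2.7]{AMO};
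\item[(d)] the completeness theorem for the BC~\eqref{eq:h}
 \cite[Theorem~6.1]{MO}.
\end{itemize}
The analytic work lies in (b)--(d), which rest on estimates of solutions for
large $|\la|$. None of (a)--(d) is used below. We prove directly the part of (a)
and the case $Q=0$ of (d) that are needed, and we dispense with (b) and (c)
altogether.

This is possible because the necessity part does not require us to prove any
operator complete from scratch. The operator $\wt S$ is complete by assumption,
and the only question is whether $\wt S^*$ inherits this property. For constant
$Q$ we compare the two by means of the bilinear form
$\int_0^1u(1-x)^\top Ev(x)\,dx$, where $E$ is a symmetric $2\times2$ matrix.
Compatibility with the differential equation is one linear condition on $E$.
Compatibility with the BC is one more, because an alternating form on a plane
is determined by a single number. Since $E$ has three entries, a nonzero
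solution $E=E(\la)$ exists for all BC. If it is invertible, completeness passes
to the adjoint. If it is not, it exhibits the form of the BC.

Several ingredients are classical. Transforming a BVP into its adjoint by a
matrix goes back to Bliss~\cite{Bliss}. The use of a symmetric bilinear form to
relate an operator to its adjoint is the basic device in the theory of complex
symmetric operators~\cite{GP}; for symmetrizers of matrices see~\cite{TZ}.
Lemma~\ref{lem:entire} is the usual starting point of completeness proofs since
Keldysh~\cite{Kel}. The proof of Proposition~\ref{prop:special} is the standard
duality argument for the theorems of Runge and Hartogs--Rosenthal,
see~\cite[Chapter~II]{Gam}. We have not found the $\la$-dependent symmetrizer,
or Proposition~\ref{prop:key}, in the literature.

Section~\ref{sec:resolvent} contains the facts about resolvents, including the
reflection argument. Normal operators are treated in Section~\ref{sec:normal}.
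In Section~\ref{sec:complete} we study completeness and prove
Theorem~\ref{th:main}.

\textbf{Notation.} We write $(\cdot,\cdot)$ for the inner product of $\fH$,
$\rho(S)$ for the resolvent set of $S$, and $R(\la):=(S-\la)^{-1}$. The sign
$\top$ denotes transposition without conjugation, and a matrix $E$ is
\emph{symmetric} if $E^\top=E$. The standard basis of $\bC^4$ is
$e_1,\dots,e_4$. A prime denotes $d/dx$.

\section{Resolvent properties of the operators $L_W(B,Q)$}\label{sec:resolvent}

\subsection{Two general facts}

Let $S$ be densely defined with discrete spectrum, and let $P_\mu$ be the Riesz
projection of an eigenvalue $\mu$. Recall \cite[Chapter~III, \S6]{Kato} that
$\ran P_\mu$ is the root subspace of $S$ at $\mu$, that $\ran P_\mu^*$ is the
root subspace of $S^*$ at $\ol\mu$, that $R(\la)(I-P_\mu)$ is holomorphic at
$\mu$, and that
\begin{equation}\label{eq:principal}
 R(\la)P_\mu=-\sum_{k\ge0}\frac{(S-\mu)^kP_\mu}{(\la-\mu)^{k+1}},
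\end{equation}
where the sum is finite.

\begin{lemma}\label{lem:entire}
A vector $f$ belongs to $\fN(S)$ if and only if $u(\la):=R(\la)f$ extends to an
entire function. In this case $u(\la)\in\dom S$ and $(S-\la)u(\la)=f$ for all
$\la\in\bC$. If $u$ is a polynomial in $\la$, then $f=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:principal}, $u$ is regular at $\mu$ exactly when $P_\mu f=0$, that
is, when $f\perp\ran P_\mu^*$. The equation extends from $\rho(S)$ to $\bC$
because $S$ is closed. Finally, $d^ku/d\la^k=k!\,R(\la)^{k+1}f$ on $\rho(S)$,
and $R(\la)$ is injective.
\end{proof}

The next lemma is a coordinate-free form of a special case
of~\cite[Proposition~2.3]{ALMO}.

\begin{lemma}\label{lem:rank}
Let $T=L_W(B,0)$, $\wt S=L_{\wt W}(B,0)$ and $\la\in\rho(T)\cap\rho(\wt S)$.
Then
\[
 \rank\bigl((\wt S-\la)^{-1}-(T-\la)^{-1}\bigr)=2-\dim(W\cap\wt W).
\]
\end{lemma}

\begin{proof}
The difference annihilates $f$ if and only if $(T-\la)^{-1}f\in\dom\wt S$, that
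is, $\Gamma(T-\la)^{-1}f\in W\cap\wt W$. The operator $\Gamma(T-\la)^{-1}$ maps
$\fH$ onto $W$. Hence the kernel of the difference has codimension
$2-\dim(W\cap\wt W)$.
\end{proof}

\subsection{Reflection symmetry for constant potentials}

In this subsection $Q$ is constant and $S=L_W(B,Q)$. The equation
$(\cL-\la)u=f$ reads
\begin{equation}\label{eq:M}
 u'=iM(\la)u+iBf,\qquad
 M(\la):=\begin{pmatrix}b_1\la&p\\q&b_2\la\end{pmatrix},
\end{equation}
where $p:=-b_1Q_{12}$ and $q:=-b_2Q_{21}$.

Fix a basis $(\xi_0,\xi_1)$, $(\eta_0,\eta_1)$ of $W\subset\bC^2\times\bC^2$ and
define a linear functional on $2\times2$ matrices by
\[
 \omega(E):=\xi_0^\top E\eta_1-\xi_1^\top E\eta_0 .
\]
If $E$ is symmetric, then $u(0)^\top Ev(1)-u(1)^\top Ev(0)$ is an alternating
bilinear form in $\Gamma u$ and $\Gamma v$. Since $\dim W=2$, the single
equation $\omega(E)=0$ then gives
\begin{equation}\label{eq:boundary}
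 u(0)^\top Ev(1)-u(1)^\top Ev(0)=0,\qquad u,v\in\dom S.
\end{equation}

\begin{definition}
A \textbf{symmetrizer} of $S$ is a $2\times2$ matrix polynomial $E(\la)$ of
degree at most one such that, for every $\la$, the matrices $E(\la)$ and
$E(\la)M(\la)$ are symmetric and $\omega(E(\la))=0$.
\end{definition}

\begin{proposition}\label{prop:key}
Let $Q$ be constant, let $S=L_W(B,Q)$ be complete, and let $E$ be a symmetrizer
of $S$. Let $f\in\fN(S)$ and $u(\la)=R(\la)f$. Then the vector
$E(\la)u(\la)\in\fH$ does not depend on $\la$. If $E$ is constant, this vector
is zero.
\end{proposition}

\begin{proof}
Consider the bounded nondegenerate bilinear form
\[
 [u,v]:=\int_0^1u(1-x)^\top v(x)\,dx,\qquad u,v\in\fH.
\]
Let $\la\in\rho(S)$, $g\in\fH$ and $v:=R(\la)g$. Since
$M^\top E=(EM)^\top=EM$, the terms containing $M$ cancel when we differentiate
by means of~\eqref{eq:M}:
\[
 \frac{d}{dx}\bigl(u(1-x)^\top Ev(x)\bigr)
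 =i\,u(1-x)^\top EBg(x)-i\,\bigl(Bf(1-x)\bigr)^\top Ev(x).
\]
By~\eqref{eq:boundary}, the integral of the left-hand side over $[0,1]$ is zero.
Therefore
\begin{equation}\label{eq:reflection}
 [E(\la)u(\la),\,Bg]=[E(\la)Bf,\,R(\la)g],\qquad\la\in\rho(S).
\end{equation}

Now let $g$ be a root vector of $S$. The left-hand side
of~\eqref{eq:reflection} is entire by Lemma~\ref{lem:entire}.
By~\eqref{eq:principal}, the right-hand side is bounded as $\la\to\infty$, and
it tends to zero if $E$ is constant. By Liouville's theorem,
$[E(\la)u(\la),Bg]$ is independent of $\la$, and is zero if $E$ is constant.
Since $S$ is complete, the vectors $Bg$ span a dense subspace of $\fH$, and the
assertion follows.
\end{proof}

\section{Normality property for $2\times2$ system}\label{sec:normal}

Recall that a normal operator $T$ satisfies $\dom T^*=\dom T$ and
\begin{equation}\label{eq:normal}
 (Ty,Tz)=(T^*y,T^*z),\qquad y,z\in\dom T.
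\end{equation}

\begin{proposition}\label{prop:normal}
Assume~\eqref{eq:BQ} and let $T=L_W(B,Q)$.
\begin{itemize}
\item[(i)] If $T$ is normal, then $Q$ is constant a.e.\ and $|Q_{12}|=|Q_{21}|$.
\item[(ii)] If $Q=0$, then $T$ is normal if and only if its BC have the
 form~\eqref{eq:d}.
\end{itemize}
\end{proposition}

\begin{proof}
Put $a_j:=b_j^{-1}$, so that $a_1\ol{a_2}\notin\bR$.

\textbf{(i)} Let $\Phi$ be a fundamental matrix of $\cL y=0$. For
$\phi\in C_0^\infty((0,1);\bC^2)$ the function
$\cL(\Phi\phi)=-iB^{-1}\Phi\phi'$ is bounded, so $\Phi\phi\in\dom T$. Every
$y\in\dom T^*=\dom T$ is absolutely continuous. We may thus integrate by parts
in $(T\Phi\phi,y)=(\Phi\phi,T^*y)$, which identifies $T^*y$:
\begin{equation}\label{eq:TT*}
 Ty=\begin{pmatrix}-ia_1y_1'+Q_{12}y_2\\-ia_2y_2'+Q_{21}y_1\end{pmatrix},\qquad
 T^*y=\begin{pmatrix}-i\ol{a_1}y_1'+\ol{Q_{21}}y_2\\
 -i\ol{a_2}y_2'+\ol{Q_{12}}y_1\end{pmatrix}.
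\end{equation}
Set
\[
 r_j:=\ol{a_j}\,Q_{12}-a_j\ol{Q_{21}},\qquad j\in\{1,2\}.
\]
Since $a_1\ol{a_2}\notin\bR$, the functions $Q_{12}$ and $\ol{Q_{21}}$ are in
turn linear combinations of $r_1$ and $r_2$ with constant coefficients.

Eliminating the derivatives from~\eqref{eq:TT*}, we see that $r_1y_2$ and
$\ol{r_2}y_1$ lie in $L^2[0,1]$ for all $y\in\dom T$. For any $x_0\in(0,1)$ we
can choose $y=\Phi\phi$ with $y(x_0)=\col(1,1)$. Hence $r_1$, $r_2$ and $Q$ are
square integrable near $x_0$. It follows that
$C_0^\infty((0,1);\bC^2)\subset\dom T$.

Take real $\varphi,\psi\in C_0^\infty(0,1)$ and insert $y=\col(0,\psi)$,
$z=\col(\varphi,0)$ in~\eqref{eq:normal}. By~\eqref{eq:TT*},
\begin{equation}\label{eq:test}
 0=(Ty,Tz)-(T^*y,T^*z)=i\int_0^1(r_1\varphi'\psi+r_2\varphi\psi')\,dx.
\end{equation}
Choosing $\psi=1$ near the support of $\varphi$, we find that $r_1$ is constant.
In the same way $r_2$ is constant, and hence so is $Q$. Now~\eqref{eq:test}
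becomes $(r_1-r_2)\int_0^1\varphi'\psi\,dx=0$, so $r_1=r_2$. This means
$\ol{(a_1-a_2)}\,Q_{12}=(a_1-a_2)\ol{Q_{21}}$, whence $|Q_{12}|=|Q_{21}|$.

\textbf{(ii)} Under the BC~\eqref{eq:d} we have $T=a_1D_1\oplus a_2D_2$, where
$D_1,D_2$ are selfadjoint realizations of $-i\,d/dx$. So $T$ is normal.
Conversely, let $T$ be normal. By~\eqref{eq:TT*}, for $y\in\dom T$,
\[
 0=(Ty,y)-(y,T^*y)=-i\sum_{j=1}^2a_j\bigl(|y_j(1)|^2-|y_j(0)|^2\bigr).
\]
As $a_1,a_2$ are linearly independent over $\bR$, we get $|w_1|=|w_3|$ and
$|w_2|=|w_4|$ for all $w\in W$. Two linear functionals of equal modulus have the
same kernel, so they differ by a unimodular factor. Thus $W$ is contained in a
plane of the form~\eqref{eq:d}, and therefore coincides with it.
\end{proof}

\section{Completeness property and proof of the main result}\label{sec:complete}

\subsection{Nonzero constant potential}

\begin{proposition}\label{prop:const}
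Let $Q$ be constant with $Q_{12}Q_{21}\ne0$. If $S=L_W(B,Q)$ is complete, then
$\fN(S)=\{0\}$.
\end{proposition}

\begin{proof}
We first find a symmetrizer with $\det E\not\equiv0$. Here $pq\ne0$. Put
$E_0:=\diag(q,p)$. Then $M^\top E_0=E_0M$, so $E_0M^k$ is symmetric for all
$k\ge0$. If $\omega(E_0)=0$, take $E:=E_0$. Otherwise take
\[
 E(\la):=E_0\bigl(M(\la)-m(\la)I\bigr),\qquad
 m(\la):=\frac{\omega(E_0M(\la))}{\omega(E_0)}.
\]
This is a symmetrizer, and
\[
 \det E(\la)=pq\,\bigl((b_1\la-m(\la))(b_2\la-m(\la))-pq\bigr).
\]
If this vanished identically, both polynomials $b_j\la-m(\la)$ would be
constant. That is impossible, since $b_1\ne b_2$.

Let $f\in\fN(S)$. By Proposition~\ref{prop:key}, for large $|\la|$ the entire
function $u(\la)=R(\la)f$ equals $E(\la)^{-1}c$ with a fixed $c\in\fH$. So it is
$O(|\la|)$, and hence is a polynomial. By Lemma~\ref{lem:entire}, $f=0$.
\end{proof}

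\subsection{Zero potential}

\begin{proposition}\label{prop:zero}
If $S=L_W(B,0)$ is complete and $\fN(S)\ne\{0\}$, then the BC of $S$ are
equivalent to~\eqref{eq:h}.
\end{proposition}

\begin{proof}
First, \emph{no coordinate vanishes identically on $W$}. Indeed, suppose that
the BC imply $y_j(0)=0$ or $y_j(1)=0$. By induction along a Jordan chain, the
$j$th component of each root vector solves $y_j'=ib_j\mu y_j$ and vanishes at an
endpoint. So it is identically zero, contrary to the completeness of $S$.

Take $0\ne f\in\fN(S)$ and put $u(\la)=R(\la)f=\col(u_1,u_2)$. Since
$M(\la)=\la B$ is diagonal, every constant diagonal matrix $E$ with
$\omega(E)=0$ is a symmetrizer, and we can choose one with $E\ne0$. By
Proposition~\ref{prop:key}, $Eu(\la)\equiv0$. Applying $i_1$ if necessary, we
may assume that $u_1\equiv0$. Then $f_1=0$, so $f_2\ne0$, and
\[
 \Gamma u(\la)\in W_0:=\{w\in W:\ w_1=w_3=0\},\qquad\la\in\bC.
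\]
By the first paragraph, $\dim W_0\le1$.

Suppose that $W$ contains neither $e_2$ nor $e_4$. Then $W_0$ is contained in
the line spanned by $(0,1,0,e^{i\theta})$ for some $\theta\in\bC$. Thus
$u_2(1,\la)=e^{i\theta}u_2(0,\la)$ for all $\la$. Integrating the equation
$(e^{-ib_2\la x}u_2)'=ib_2e^{-ib_2\la x}f_2$ with $b_2\la=\theta+2\pi n$, we
obtain
\[
 \int_0^1e^{-2\pi inx}e^{-i\theta x}f_2(x)\,dx=0,\qquad n\in\bZ.
\]
Hence $f_2=0$, a contradiction.

So $W$ contains $e_2$ or $e_4$. Applying $i_2$ if necessary, we may assume that
$W=\Span\{e_4,(h_1,h_0,h_2,0)\}$. By the first paragraph, $h_0h_1h_2\ne0$.
Normalizing $h_0=1$, we arrive at~\eqref{eq:h}.
\end{proof}

\subsection{Special boundary conditions}

We need one fact from function theory \cite[Chapter~II, \S8]{Gam}. Let $\nu$ be
a finite complex measure with compact support in $\bC$. Its Cauchy transform
$\wh\nu(z):=\int(\zeta-z)^{-1}d\nu(\zeta)$ is locally integrable and satisfies
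$\partial\wh\nu/\partial\ol z=-\pi\nu$ in the sense of distributions. In
particular, if $\wh\nu=0$ almost everywhere in the plane, then $\nu=0$.

\begin{proposition}\label{prop:special}
The operator $S=L_W(B,0)$ with the BC~\eqref{eq:h} is peculiarly complete.
\end{proposition}

\begin{proof}
\textbf{(i)} If $h_1e^{ib_1\la}\ne h_2$, variation of constants solves
$(S-\la)u=f$ uniquely, and the solution operator is a Volterra integral operator
plus an operator of finite rank. So $S$ has compact resolvent and discrete
spectrum. For $f=\col(0,f_2)$ the solution is
\[
 u(x,\la)=\col\Bigl(0,\ ib_2\int_0^xe^{ib_2\la(x-t)}f_2(t)\,dt\Bigr),
\]
which is entire in $\la$. By Lemma~\ref{lem:entire},
$\fN(S)\supset\{0\}\oplus L^2[0,1]$.

\textbf{(ii)} It remains to prove completeness. Fix $\la_0$ with
$h_1e^{ib_1\la_0}=h_2$, and put $\tau:=b_2/b_1$,
$\zeta_1(x):=e^{2\pi ix}$, $\zeta_2(x):=e^{2\pi i\tau x}$. For each $n\in\bZ$,
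\[
 \col\bigl(h_1e^{ib_1\la_0x}\zeta_1(x)^n,\ e^{ib_2\la_0x}\zeta_2(x)^n\bigr)
\]
is an eigenvector of $S$ with eigenvalue $\la_0+2\pi n/b_1$. Let $g\in\fH$ be
orthogonal to all these vectors. Let $\nu$ be the sum of the images of the
measures
\[
 h_1e^{ib_1\la_0x}\,\ol{g_1(x)}\,dx\qquad\text{and}\qquad
 e^{ib_2\la_0x}\,\ol{g_2(x)}\,dx
\]
on $(0,1)$ under $\zeta_1$ and $\zeta_2$, respectively. It is supported on
$K:=\zeta_1([0,1])\cup\zeta_2([0,1])$, and
\[
 \int\zeta^n\,d\nu(\zeta)=0,\qquad n\in\bZ.
\]
Expanding $(\zeta-z)^{-1}$ in geometric series, we see that $\wh\nu$ vanishes
near $0$ and near $\infty$.

Since $\tau\notin\bR$, the function $|\zeta_2|$ is strictly monotone. So $K$ is
the unit circle together with an arc of a logarithmic spiral that leaves the
circle at the point $1$. Every nonzero $z\notin K$ is joined to $0$ or to
$\infty$ outside $K$: follow the curve $t\mapsto z\zeta_2(t)$ from $t=0$ in the
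direction leading away from the circle. (If this curve met $K$ at $\zeta_2(x)$,
$x\in[0,1]$, then $z=\zeta_2(x-t)$ with $|z|$ between $1$ and $|\zeta_2(x)|$.
This gives $0\le x-t\le x$, so $z\in K$.)

By analyticity, $\wh\nu=0$ outside $K$. As $K$ has zero area, $\nu=0$. The maps
$\zeta_1$ and $\zeta_2$ are injective on $(0,1)$ and have disjoint images there,
so $g_1=g_2=0$.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{(i) Necessity.} Let $\{T,\wt S\}$ be peculiar. By
Proposition~\ref{prop:normal}(i), $Q$ is constant, and either $Q_{12}Q_{21}\ne0$
or $Q=0$. Since $\wt S$ is complete and $\fN(\wt S)\ne\{0\}$,
Proposition~\ref{prop:const} excludes the first case. So $Q=0$, and
Propositions~\ref{prop:normal}(ii) and~\ref{prop:zero} give~\eqref{eq:d}
and~\eqref{eq:h}.

\textbf{(ii) Sufficiency.} The maps $i_1,i_2$ are unitary and preserve both the
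assumptions~\eqref{eq:BQ} and the family~\eqref{eq:d}. We may therefore assume
that the BC are exactly~\eqref{eq:d} and~\eqref{eq:h}. Then $T$ is normal by
Proposition~\ref{prop:normal}(ii), $\wt S$ is peculiarly complete by
Proposition~\ref{prop:special}, and the resolvent difference has rank at most
two by Lemma~\ref{lem:rank}.

\textbf{(iii) Rank.} The plane $\wt W$ consists of the vectors $(h_1s,s,h_2s,t)$
with $s,t\in\bC$. Such a vector lies in $W$ if and only if $(h_1-d_1h_2)s=0$ and
$s=d_2t$. Hence $\dim(W\cap\wt W)$ equals $1$ if $h_1=d_1h_2$, and $0$
otherwise. By Lemma~\ref{lem:rank}, the rank is $1$ in the first case and $2$ in
the second.
\end{proof}

\begin{remark}
(i) The necessity part used only that $\fN(\wt S)\ne\{0\}$. So, if $T$ is normal
and $\wt S$ is complete, the defect of $\wt S^*$ is either zero or infinite.

(ii) The proof of Proposition~\ref{prop:const} needs only $b_1\ne b_2$. It
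therefore applies to Dirac type systems with constant potentials as well.

(iii) The theorems (b)--(d) quoted in the Introduction cover variable potentials
and say more than Theorem~\ref{th:main} requires. We have not reproved them in
that generality.
\end{remark}

\end{document}
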